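\documentclass[pra,aps,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\K}{{\cal K}}
\newcommand{\Pu}{{\cal P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{{\rm opt}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\begin{document}

\title{Heralding pure single photons: the limits of pump shaping for counter-propagating and co-propagating twin photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the purity of photons heralded from a given down-conversion crystal, optimized over all pump waveforms and without any Gaussian approximation of the phase-matching function. Let $\eta$ be the ratio of the signal and idler walk-off times, which is small in the counter-propagating geometry. We prove that the least Schmidt number of a uniform crystal is $1+C|\eta|^{2/3}+\eta+O(|\eta|^{4/3})$. The constant $1.121<C<1.128$ and the limiting optimal pump are given by the ground state of the one-dimensional Choquard equation. We also derive a closed-form ceiling on the purity at finite $\eta$, equal to $8/\pi^2$ for symmetric group-velocity matching. Finally we disprove the conjecture of Quesada and Bra\'nczyk that the best pump is always Gaussian. It fails for every crystal of finite length, and it can fail by an arbitrarily large factor.
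\end{abstract}
\maketitle

\section*{Introduction}

Spontaneous parametric down-conversion (SPDC) emits photons in pairs, so that detecting one of them announces the other. The heralded photon is pure only if the pair is not entangled. Spectral entanglement can be reduced without filters by matching the group velocities of the three waves \cite{grice2001,uren2005,mosley2008}. It can also be reduced by generating the idler in the backward direction \cite{christ2009,gatti2015}, as has now been done in waveguides \cite{luo2020,kellner2025}.

Brambilla, Corti and Gatti \cite{brambilla2016} compared these strategies in terms of the ratio $\eta=\tau_s/\tau_i$ of the two walk-off times (see also \cite{gatti2018}). Taking a Gaussian pump and replacing the sinc phase-matching function by a Gaussian, they found the minimum Schmidt number
\beq
\label{old}
\K_{min}=\frac{1+|\eta|}{1-\eta},
\eeq
reached at a pump duration proportional to $|\tau_s\tau_i|^{1/2}$. Their numerical integration gave larger values, partly because of the sidelobes of the sinc. The sidelobes can be suppressed by apodizing the nonlinearity \cite{branczyk2011,faleo2025}, but uniform crystals remain in wide use, in particular when submicrometric poling is required. The degree of freedom that is left is then the pump waveform.

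The closest work on this question is by Quesada and Bra\'nczyk \cite{quesada2018}. They proved that exact separability requires both the pump and the phase-matching function to be Gaussian. They also conjectured that, for any fixed phase-matching function, the purity is maximized by a Gaussian pump. Their evidence was a numerical optimization for the sinc and a small-$|\eta|$ expansion. That expansion involves the second moment of the squared phase-matching function, which diverges for a crystal with abrupt ends. Graffitti et al. \cite{graffitti2018} computed the purities $0.80$ and $0.79$ for Gaussian and sech pumps in a uniform crystal at $\eta=-1$. To our knowledge, no quantitative limit valid for all pump waveforms has been established for a uniform crystal.

In this work we optimize over all square-integrable pump amplitudes, with arbitrary phase, and obtain three results. The first is the law that replaces Eq.~\eqref{old} for a uniform crystal at small $|\eta|$,
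\beq
\label{main}
\K_\opt=1+C\,|\eta|^{2/3}+\eta+O(|\eta|^{4/3}),\qquad 1.121<C<1.128 .
\eeq
We identify the exact constant and the pump that attains it, and we prove the law for every non-negative, piecewise Lipschitz nonlinear profile with jumps. The second result is an explicit ceiling on the purity of a uniform crystal at finite $\eta$, which equals $8/\pi^2$ at $\eta=-1$. The third is that the conjecture of \cite{quesada2018} is false for every crystal of finite length.

The paper is organized as follows. Section~\ref{sec:model} recalls the model. Section~\ref{sec:K} gives an exact expression for the Schmidt number and bounds it from both sides. Section~\ref{sec:law} proves Eq.~\eqref{main}. The three configurations of \cite{brambilla2016} are compared in Sec.~\ref{sec:examples}, and the shape of the optimal pump is analyzed in Sec.~\ref{sec:shape}.

\section{Biphoton amplitude in the two geometries}
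\label{sec:model}

We use the model on which the analytical results of \cite{brambilla2016,quesada2018} are based: a single spatial mode, low gain, no filtering, and a phase mismatch linear in the frequency offsets $\Omega_s,\Omega_i$. For a crystal of length $l_c$ the walk-off times are
\beq
\tau_s=\frac{l_c}{2}\Big(\frac1{v_{gp}}-\frac1{v_{gs}}\Big),\qquad
\tau_i=\frac{l_c}{2}\Big(\frac1{v_{gp}}\pm\frac1{v_{gi}}\Big),
\eeq
where $v_{gj}$ are the group velocities. The upper sign refers to a counter-propagating idler and the lower sign to a co-propagating one. Up to phases that only delay the photons, the biphoton amplitude is
\beq
\label{jsa}
\tilde\psi(\Omega_s,\Omega_i)\propto\tilde\alpha(\Omega_s+\Omega_i)\int_{-1/2}^{1/2}dz\,\varphi(z)\,e^{2iz(\tau_s\Omega_s+\tau_i\Omega_i)} .
\eeq
Here $\tilde\alpha$ is the spectrum of the pump amplitude $\alpha$, and $\varphi(z)$ is the envelope of the nonlinearity at position $zl_c$, extended by zero outside the crystal. A \emph{uniform crystal}, either bulk or periodically poled, has $\varphi=1$ on $[-\frac12,\frac12]$ and gives the sinc function.

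We label the photons so that $|\tau_s|\le|\tau_i|$. We exclude $\tau_s=\tau_i$, where the linear model fails, and set
\beq
\eta=\tau_s/\tau_i\in[-1,1),\qquad \eps=|\eta| .
\eeq
Reflecting $z$ if necessary we take $\tau_i>0$, and we measure time in units of $2\tau_i$. Norms and scalar products are those of $L^2$, and $\|\alpha\|=\|\varphi\|=1$. The Fourier transform of Eq.~\eqref{jsa} is then the normalized temporal amplitude (cf.\ \cite{gatti2015,gatti2018})
\beq
\label{jta}
\psi(t_s,t_i)=\frac{\alpha(u)\,\varphi(z)}{\sqrt{1-\eta}},\qquad t_s=u+\eta z,\quad t_i=u+z .
\eeq

\section{Entanglement quantification for an arbitrary pump}
\label{sec:K}

The purity $\Pu$ of the heralded photon is the inverse of the Schmidt number,
\beq
\Pu=\frac1\K=\int dt_s\,dt_i\,dt_s'\,dt_i'\;\psi(t_s,t_i)\psi^*(t_s',t_i)\psi(t_s',t_i')\psi^*(t_s,t_i').
\eeq
We denote by $\Pu_\opt=1/\K_\opt$ its supremum over $\alpha$ at fixed $\varphi$ and $\eta$. For any function $f$ let
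\beq
Q_f(s,t)=\int du\,f(u)f^*(u+s)f^*(u+t)f(u+s+t),
\eeq
so that $Q_f(s,t)=Q_f(t,s)=Q_f^*(-s,t)$. Put $t_s'=t_s+(1-\eta)y$ and $t_i'=t_i-(1-\eta)x$. In the variables of Eq.~\eqref{jta} the four arguments of $\psi$ become $(u,z)$, $(u+y,z-y)$, $(u+\eta x+y,z-x-y)$ and $(u+\eta x,z-x)$, and the Jacobian is $(1-\eta)^3$. Therefore
\beq
\label{PJ}
\Pu=(1-\eta)\,J,\qquad J=\iint dx\,dy\;W(x,y)\,Q_\alpha(\eta x,y),\qquad W=Q_\varphi .
\eeq
The kernel $W$ is integrable and vanishes for $|x|+|y|>1$. For a uniform crystal, and for a Gaussian pump $\alpha\propto e^{-u^2/2\tau^2}$, one has respectively
\beq
\label{WQ}
W(x,y)=(1-|x|-|y|)_+\,,\qquad Q_\alpha(s,t)=\frac{e^{-(s^2+t^2)/2\tau^2}}{\sqrt{2\pi}\,\tau},
\eeq
where $(\cdot)_+$ denotes the positive part.

The functional $J$ is a bounded quartic form in $\alpha$. Its derivative in the direction $f$ is $4\,{\rm Re}\langle f,N\rangle$, where
\beq
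\label{N}
N(u)=\iint dx\,dy\;W(x,y)\,\alpha(u-\eta x)\,\alpha(u+y)\,\alpha^*(u-\eta x+y),\qquad \langle\alpha,N\rangle=J .
\eeq
A normalized pump is thus stationary if and only if the residual $R=N-J\alpha$ vanishes. Otherwise a small step along $R$, followed by normalization, raises $J$ by at least a constant times $\|R\|^2$. In particular $R\to0$ along every maximizing sequence.

Until Sec.~\ref{sec:shape} we assume that $\varphi$ is bounded and non-negative. Then $W\ge0$ is even in each variable, so $\eta$ can be replaced by $\pm\eps$ in $J$ and $N$. Moreover $J[\alpha]\le J[|\alpha|]$, so it suffices to consider $\alpha\ge0$.

\medskip\noindent{\bf Lower bound on the purity.} Define
\beq
w(x)=W(x,0),\qquad D(x,y)=w(x)-W(x,y),\qquad
V(y)=\int dx\,D(x,y)=1-\Big[\int dz\,\varphi(z)\varphi(z+y)\Big]^2 .
\eeq
The Cauchy--Schwarz inequality gives $0\le D\le w$. The function $w$ is an even probability density of variance $2\sigma^2$, where $\sigma^2$ is the variance of the density $\varphi^2$. For the pump we write
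\[
\Delta_sf(u)=f(u+s)-f(u),\qquad \gamma_y(u)=\alpha(u)\alpha(u+y),\qquad m(s)=\int du\,\gamma_s(u)=1-\tfrac12\|\Delta_s\alpha\|^2 .
\]
Then $\int dy\,Q_\alpha(s,y)=m(s)^2$ and $Q_\alpha(0,y)-Q_\alpha(s,y)=\frac12\|\Delta_s\gamma_y\|^2$. Inserting $W=w-D$ in Eq.~\eqref{PJ} gives the exact decomposition
\beq
\label{dec}
1-J=U+A-X,\qquad 0\le X\le\min(U,A),
\eeq
with
\beq
U=\iint du\,du'\,V(u-u')\alpha^2(u)\alpha^2(u'),\quad
A=\int dx\,w(x)[1-m(\eps x)^2],\quad
X=\frac12\iint dx\,dy\,D\,\|\Delta_{\eps x}\gamma_y\|^2 .
\eeq
Here $X\le U$ follows from $Q_\alpha\ge0$, and $X\le A$ from $D\le w$. The term $U$ penalizes long pulses. The term $A$, due to the signal walk-off, penalizes short ones.

For real $f$ introduce
\beq
\label{mu}
T[f]=\int du\,f'^2,\qquad G[f]=\iint du\,du'\,|u-u'|f^2(u)f^2(u'),\qquad \mu=\inf_{\|f\|=1}T[f]\,G[f]^2 .
\eeq
Since $1-m(s)^2\le\|\Delta_s\alpha\|^2\le s^2T[\alpha]$, we have $A\le2\sigma^2\eps^2T[\alpha]$. A dilation by $l$ changes $T$ into $T/l^2$ and $G$ into $lG$, and for any $S>0$
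\beq
\label{scale}
\min_{l>0}\Big(\frac{2\sigma^2\eps^2T}{l^2}+SGl\Big)=3\Big(\frac{\sigma^2S^2\,TG^2}{2}\Big)^{1/3}\eps^{2/3}.
\eeq
A uniform crystal has $\sigma^2=1/12$ and $V(y)=1-(1-|y|)_+^2\le2|y|$, hence $1-J\le\eps^2T/6+2G$. For every $\eta$ we obtain
\beq
\label{lower}
\Pu_\opt\ge(1-\eta)\big(1-C\eps^{2/3}\big),\qquad C=(9\mu/2)^{1/3}.
\eeq
A Gaussian pump has $T=1/2\tau^2$ and $G=\tau\sqrt{2/\pi}$, so that $TG^2=1/\pi$. Its purity obeys the same bound with $C$ replaced by $(9/2\pi)^{1/3}\simeq1.1273$, provided that its duration in physical units is
\beq
\label{taup}
\tau_p=\Big(\frac{\sqrt{2\pi}}{3}\,\tau_s^2\,|\tau_i|\Big)^{1/3}.
\eeq

\medskip\noindent{\bf Upper bound on the purity.} We regard $J$ as a quadratic form in two copies of the pump and then drop the product constraint, in the spirit of the Hall--Post bounds for bosons \cite{hall1967}. The function $\Phi(c,v)=\alpha(c+v/2)\alpha(c-v/2)$ has unit norm, and $Q_\alpha(s,t)=\int dc\,\Phi(c,t+s)\Phi^*(c,t-s)$. For $\eps>0$, Eq.~\eqref{PJ} becomes
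\beq
\label{two}
J=\int dc\iint dv\,dv'\,k(v,v')\,\Phi(c,v)\Phi^*(c,v')\le\lambda,\qquad
k(v,v')=\frac1{2\eps}W\Big(\frac{v-v'}{2\eps},\frac{v+v'}2\Big),
\eeq
where $\lambda$ is the largest eigenvalue of $k$. It does not depend on the pump.

We now bound $\lambda$ for a uniform crystal with $0<\eps<1$; the case $\eps=1$ is solved in Sec.~\ref{sec:examples}. The kernel is supported in $|v|,|v'|<1$. Put $r=1-|v|$, $\xi=-{\rm sgn}(v)\ln r$, $\tanh\theta=\eps$, and
\beq
k_0(v,v')=\sqrt{rr'}\,\kappa(\xi-\xi'),\qquad
\kappa(\xi)=\frac1{2\eps}\Big(\cosh\frac\xi2-\frac1\eps\sinh\frac{|\xi|}2\Big)_+=\frac{[\sinh(\theta-|\xi|/2)]_+}{2\eps\sinh\theta}.
\eeq
If $v$ and $v'$ have the same sign, then $|\xi-\xi'|=|\ln(r/r')|$ and $k=k_0$. If their signs are opposite, then $|\xi-\xi'|=-\ln(rr')$. With $a=|v|$, $b=|v'|$ and $v_0=2\eps/(1+\eps)$, we have in that case
\[
2\eps k=\Big(1-\frac{a+b}{2\eps}-\frac{|a-b|}{2}\Big)_+,\qquad 2\eps k_0=\Big(1-\frac{a+b-ab}{v_0}\Big)_+ .
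\]
The first bracket is positive only for $a,b<v_0$, and it exceeds the second by $\min(a,b)-ab/v_0$. This difference is the non-negative Dirichlet Green function of $-d^2/da^2$ on $[0,v_0]$, whose operator norm is $v_0^2/\pi^2$. All the kernels are non-negative, so
\beq
\label{split}
\lambda\le\|k_0\|+\frac{v_0^2}{2\eps\pi^2}=\|k_0\|+\frac{2\eps}{\pi^2(1+\eps)^2}.
\eeq

Since $dv=r\,d\xi$, the operator $k_0$ is unitarily equivalent to the kernel $e^{-|\xi|}\kappa(\xi-\xi')e^{-|\xi'|}$ on the real line. The transform $\hat\kappa(p)=\int d\xi\,\kappa(\xi)e^{ip\xi}$ is
\beq
\hat\kappa(p)=\frac{\hat\kappa(0)}{1+4p^2}\Big[1+\frac{\sin^2p\theta}{\sinh^2(\theta/2)}\Big],\qquad \hat\kappa(0)=\frac2{1+\sqrt{1-\eps^2}} .
\eeq
Set $B=\theta^2/\sinh^2(\theta/2)<4$ and $\nu^{-2}=4-B$. The elementary inequality $1/\sinh^2x\ge1/x^2-1/3$ gives $\nu^{-2}\le\theta^2/3$. Using also $\sin^2x\le x^2/(1+x^2/3)$, we get
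\beq
\frac{\hat\kappa(p)}{\hat\kappa(0)}\le\frac{1+(B+\theta^2/3)p^2}{(1+\theta^2p^2/3)(1+4p^2)}\le\frac1{1+p^2/\nu^2}.
\eeq
After clearing denominators, the last step reads $B(\theta^2/3-\nu^{-2})p^4\ge0$.

It follows that $\|k_0\|/\hat\kappa(0)$ is at most the largest eigenvalue of $e^{-|\xi|}(1-\nu^{-2}\partial_\xi^2)^{-1}e^{-|\xi|}$. Let $j'_\nu$ be the first positive zero of the derivative of the Bessel function ${\rm J}_\nu$. The function $f(\xi)={\rm J}_\nu(j'_\nu e^{-|\xi|})$ is positive, has $f'(0)=0$, and satisfies $(1-\nu^{-2}\partial_\xi^2)f=(j'_\nu/\nu)^2e^{-2|\xi|}f$. Thus $e^{-|\xi|}f$ is a positive eigenfunction of a positive kernel, and its eigenvalue $(\nu/j'_\nu)^2$ is the largest one. We conclude that, for every pump,
\beq
\label{upper}
\Pu\le(1-\eta)\left[\frac2{1+\sqrt{1-\eps^2}}\Big(\frac\nu{j'_\nu}\Big)^2+\frac{2\eps}{\pi^2(1+\eps)^2}\right],\qquad
\nu=\Big[4-\frac{\theta^2}{\sinh^2(\theta/2)}\Big]^{-1/2}.
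\eeq

\section{Optimal purity for well separated time scales}
\label{sec:law}

We now show that the lower bound \eqref{lower} is asymptotically exact. We allow any profile $\varphi\ge0$ that is Lipschitz apart from finitely many jumps, those at the crystal faces included. We assume that
\beq
S=\sum_{\rm jumps}[\varphi(z^+)-\varphi(z^-)]^2>0 .
\eeq
A uniform crystal has $S=2$. We shall prove that, as $\eta\to0$,
\beq
\label{law}
\K_\opt=1+C_\varphi|\eta|^{2/3}+\eta+O(|\eta|^{4/3}),\qquad C_\varphi=3\Big(\frac{\mu\,\sigma^2S^2}2\Big)^{1/3}.
\eeq
With $\delta=\eps^{2/3}$, it suffices to show that $\sup J=1-C_\varphi\delta+O(\delta^2)$. The symbols $\lesssim$ and $O(\cdot)$ below hide constants that depend only on $\varphi$.

\medskip\noindent{\bf The constant $\mu$.} A minimizing sequence in Eq.~\eqref{mu} can be taken non-negative, dilated so that $G=1$, and translated so that $\int|u|f^2\le1$. It has bounded $T$ and is therefore relatively compact in $L^2$. By lower semicontinuity a minimizer $f_*\ge0$ exists. It solves the one-dimensional Choquard (or Schr\"odinger--Newton) equation
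\beq
\label{choq}
-f_*''(u)+c_1f_*(u)\int du'\,|u-u'|f_*^2(u')=c_2f_*(u),\qquad c_1,c_2>0 .
\eeq
The potential grows linearly, so $f_*$ is strictly positive and decays faster than exponentially. This ground state is known to be unique up to translations and dilations \cite{choquard2007}. One can also see this by regarding $H=f^2$ as a function of $q=\int_{-\infty}^uf^2$, since $T+G=\int_0^1dq\,[H'^2/4+2q(1-q)/H]$ is strictly convex in $H$.

A Gaussian does not solve Eq.~\eqref{choq}, because its ratio $f''/f$ grows quadratically. Hence $\mu<1/\pi$. In the other direction, $T/2+G$ is the expectation of $-\partial_v^2+|v|$ in the state $f(c+v/2)f(c-v/2)$. It is therefore at least the ground-state energy $a_1=1.01879\ldots$, where $-a_1$ is the first zero of ${\rm Ai}'$ \cite{dlmf}. Minimizing over dilations gives $\frac32(TG^2)^{1/3}\ge a_1$, so that
\beq
\label{mubounds}
0.3133<(2a_1/3)^3\le\mu<1/\pi<0.3184 .
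\eeq
For a uniform crystal this yields $1.121<C<1.128$.

\medskip\noindent{\bf Properties of the crystal kernel.} Let $h(u)=\min(|u|,1)$, which is subadditive. We need three facts.

(a) $|D(x,y)-D(x,y')|\lesssim h(y-y')$, and in particular $D(x,y)\lesssim h(y)$. Indeed $W(x,\cdot)$ is the autocorrelation of $z\mapsto\varphi(z)\varphi(z+x)$, which is bounded and of bounded variation uniformly in $x$. Note also that $D=0$ for $|x|>1$.

(b) $V(y)=S|y|+O(y^2)$ and $h\lesssim V\lesssim h$. The first statement follows from $\|\Delta_y\varphi\|^2=S|y|+O(y^2)$. The second then follows because $V$ is continuous, positive for $y\neq0$, and equal to one for $|y|\ge1$.

(c) The operator $(Mf)(u)=\int dx\,w(x)f(u+\eps x)$ multiplies the spectrum of $f$ by $M(\Omega)=|\int dz\,\varphi^2e^{i\eps\Omega z}|^2$. Since $\varphi^2$ is a probability density, $1-M(\Omega)\gtrsim\min(\eps^2\Omega^2,1)$. Hence $\|\Delta_sf\|^2\lesssim\langle f,(1-M)f\rangle$ for all $|s|\le\eps$.

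By Eq.~\eqref{dec} and (b), $1-J\le2\sigma^2\eps^2T+SG+O(\int u^2\alpha^2)$. Take $\alpha=f_*$, dilated as in Eq.~\eqref{scale}, so that its width is of order $\delta$. This gives
\beq
\label{ach}
\sup J\ge1-C_\varphi\delta-O(\delta^2).
\eeq

For the converse, we choose from a maximizing sequence a pump $\alpha\ge0$ with $J[\alpha]\ge\sup J-\delta^2$ and $\|R\|\le\delta^3$. By Eq.~\eqref{ach} it satisfies $1-J\lesssim\delta$. In the three steps that follow, $|s|\le\eps=\delta^{3/2}$.

\medskip\noindent{\bf Step 1: the pump is short and smooth.} Equation \eqref{dec} gives $U,A\le1-J\lesssim\delta$. By (b) there is a time $u'$ with $\int du\,h(u-u')\alpha^2(u)\lesssim\delta$, and we take it as the origin. Since $0\le m\le1$, we also have $A\ge\langle\alpha,(1-M)\alpha\rangle$. Using (c),
\beq
\label{first}
\int h\alpha^2\lesssim\delta,\qquad \|\Delta_s\alpha\|^2=2[1-m(s)]\lesssim\delta .
\eeq
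We write $N=L\alpha$, where
\beq
(Lf)(u)=\int dx\,\ell(u,x)f(u+\eps x),\qquad \ell(u,x)=\int dt\,W(x,t-u)\,\alpha(t)\alpha(t+\eps x).
\eeq
The operator $L$ is symmetric, because $\ell(u+\eps x,-x)=\ell(u,x)$. Moreover $\int dt\,h(t)\alpha(t)\alpha(t+s)\le\int h\alpha^2+\eps\lesssim\delta$. Together with (a) and Eq.~\eqref{first}, this gives uniformly in $u$ and $x$
\beq
\label{ell}
0\le\ell(u,x)\le w(x),\qquad \ell(u,x)=w(x)-D(x,u)+O(\delta).
\eeq

\medskip\noindent{\bf Step 2: the cross term $X$ is negligible.} We use a weighted identity of Agmon type \cite{agmon1982}. For $f=h\alpha$, the symmetry of $L$ and the equation $L\alpha=J\alpha+R$ give
\beq
\langle f,Lf\rangle=\langle h^2\alpha,L\alpha\rangle-\frac12\iint du\,dx\;\ell\,(\Delta_{\eps x}h)^2\,\alpha(u)\alpha(u+\eps x)\ge J\|f\|^2-O(\delta^3).
\eeq
On the other hand $f\ge0$, so Eq.~\eqref{ell} implies both
\[
\langle f,Lf\rangle\le\langle f,Mf\rangle\qquad\text{and}\qquad
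\langle f,Lf\rangle\le\iint du\,dx\;\ell(u,x)f^2(u)=\int du\,[1-V+O(\delta)]f^2 .
\]
Combining these inequalities,
\beq
\langle f,(1-M)f\rangle+\int Vf^2\lesssim\delta\|f\|^2+\delta^3 .
\eeq
By (b) and H\"older's inequality, $\int Vf^2\gtrsim\int h^3\alpha^2\ge\|f\|^3$. Hence $\|f\|\lesssim\delta$, and then $\|\Delta_sf\|^2\lesssim\delta^3$ by (c). Since $|\Delta_sh|\le\eps$, also $\|h\Delta_s\alpha\|^2\lesssim\delta^3$. The Cauchy--Schwarz inequality and Eq.~\eqref{first} now yield
\beq
\label{second}
\|h\alpha\|\lesssim\delta,\qquad \int h\,(\Delta_s\alpha)^2\lesssim\delta^2 .
\eeq
Put $t=u+y$. Then $\Delta_s\gamma_y(u)=\Delta_s\alpha(u)\,\alpha(t+s)+\alpha(u)\,\Delta_s\alpha(t)$ and $D(x,y)\lesssim h(u)+h(t)$. Equations \eqref{first} and \eqref{second} therefore give
\beq
\label{X}
X\lesssim\sup_{|s|\le\eps}\iint du\,dt\,[h(u)+h(t)]\big\{[\Delta_s\alpha(u)]^2\alpha^2(t+s)+\alpha^2(u)[\Delta_s\alpha(t)]^2\big\}\lesssim\delta^2 .
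\eeq

\medskip\noindent{\bf Step 3: reduction to the Choquard functional.} We have $(1-M)\alpha=(1-J)\alpha-R-(M-L)\alpha$. By Eq.~\eqref{ell}, $0\le w-\ell\lesssim h(u+\eps x)+\delta$, so that $\|(M-L)\alpha\|\lesssim\|h\alpha\|+\delta\lesssim\delta$. Thus $\|(1-M)\alpha\|\lesssim\delta$, and by (c)
\beq
\label{fourth}
\int d\Omega\,\min(\eps^4\Omega^4,1)\,|\tilde\alpha(\Omega)|^2\lesssim\delta^2 .
\eeq
Let $\alpha_1$ be the part of $\alpha$ with frequencies $|\Omega|\le1/\eps$. Then $\|\alpha-\alpha_1\|\lesssim\delta$. The inequality $1-\cos x\ge x^2/2-x^4/24$ gives $2[1-m(s)]\ge s^2T[\alpha_1]-O(\delta^2)$. Since $1-m^2=2(1-m)-(1-m)^2$, we find
\beq
\label{Abound}
A\ge2\sigma^2\eps^2T[\alpha_1]-O(\delta^2),
\eeq
and in particular $\eps\|\alpha_1'\|\lesssim\delta^{1/2}$.

Next put $g=\chi\alpha_1$, where $\chi=1$ for $|u|\le\frac12$, $\chi=0$ for $|u|\ge1$, and $\chi$ is linear in between. From $1-\chi\le h$ and $|\chi'|\le2$ we obtain
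\beq
\label{g}
\|g-\alpha\|\lesssim\delta,\qquad \|ug\|=\|hg\|\lesssim\delta,\qquad
\eps^2T[g]\le(\eps\|\alpha_1'\|+2\eps)^2\le\eps^2T[\alpha_1]+O(\delta^2).
\eeq
By (b), $SG[g]\le U[g]+O(\|ug\|^2)$. Using $V(u-u')\lesssim h(u)+h(u')$, we also have
\beq
|U[g]-U[\alpha]|\lesssim\int h\,|g^2-\alpha^2|+\int|g^2-\alpha^2|\int h\,(g^2+\alpha^2)\lesssim\delta^2 .
\eeq
We insert these estimates and Eqs.~\eqref{X}, \eqref{Abound}, \eqref{g} in Eq.~\eqref{dec}. With Eq.~\eqref{scale} and $T[g]G[g]^2\ge\mu\|g\|^{10}$, the result is
\beq
\label{final}
1-J\ge2\sigma^2\eps^2T[g]+SG[g]-O(\delta^2)\ge C_\varphi\delta\,\|g\|^{10/3}-O(\delta^2).
\eeq
Since $\|g\|=1+O(\delta)$, this matches Eq.~\eqref{ach} and proves Eqs.~\eqref{law} and \eqref{main}.

The exponent $2/3$ has a simple origin. A jump of $\varphi$ gives the idler wave packet a sharp edge, whose position reveals the emission time. The resulting impurity $U$ is linear in the pump duration, whereas the Gaussian approximation makes it quadratic.

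\section{Specific configurations}
\label{sec:examples}

We apply these results to the three uniform crystals considered in \cite{brambilla2016}. All the numbers below are evaluations of closed formulas, and they are collected in Table~\ref{tab}.

\medskip\noindent{\bf (i) Counter-propagating geometry ($|\eta|\ll1$).}
Equation \eqref{old} predicts $\K_{min}\simeq1+2\eta$ for $\eta>0$ and exact separability for $\eta<0$. According to Eq.~\eqref{main}, the residual entanglement is instead of order $|\eta|^{2/3}$ for both signs, whatever the pump. A purity of $0.99$ requires $|\eta|$ below about $10^{-3}$. The optimal duration scales as $|\tau_s|^{2/3}\tau_i^{1/3}$ and not as the geometric mean of the two times.

For the PPKTP example we take the tabulated value $\eta=0.01$. Then $\nu\simeq173.20$, and the large-order expansion of the Bessel zero \cite{dlmf} gives $j'_\nu\simeq\nu+0.8086\,\nu^{1/3}+0.0725\,\nu^{-1/3}\simeq177.72$. The non-asymptotic bounds \eqref{lower} and \eqref{upper} become
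\beq
0.938<\Pu_\opt<0.943 .
\eeq
The lower value is already reached by a Gaussian pump of duration \eqref{taup}.

\medskip\noindent{\bf (ii) Co-propagating geometry with $\eta=0$.}
Here $A=X=0$, so $\Pu=1-U$ exactly, and $\Pu\to1$ only for vanishing pump duration. For a Gaussian pump
\beq
\K=1+\sqrt{\frac2\pi}\,\frac{\tau_p}{|\tau_i|}+O\Big(\frac{\tau_p^2}{\tau_i^2}\Big).
\eeq
The approach to separability is linear in $\tau_p$, and thus slower than the quadratic one of the Gaussian approximation.

\medskip\noindent{\bf (iii) Co-propagating geometry with $\eta=-1$.}
The kernel in Eq.~\eqref{two} reduces to $k=\frac12[1-\max(|v|,|v'|)]_+$. It annihilates odd functions. An even eigenfunction satisfies $\lambda f''=-f$ with $f'(0)=f(1)=0$, so the largest eigenvalue is $4/\pi^2$. Since $1-\eta=2$,
\beq
\label{8pi}
\Pu\le\frac8{\pi^2}\simeq0.8106\qquad\text{for every pump.}
\eeq
The same kernel gives $\langle f,kf\rangle=\frac12\int_0^1dr\,|\int_{-r}^rf|^2$. A Gaussian pump therefore has
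\beq
\Pu=\frac{\sqrt{2\pi}}{Z^2}\int_0^Zdx\,{\rm erf}^2x
=\frac{\sqrt{2\pi}}{Z^2}\Big[Z\,{\rm erf}^2Z+\frac{2e^{-Z^2}}{\sqrt\pi}\,{\rm erf}\,Z-\sqrt{\frac2\pi}\,{\rm erf}(\sqrt2Z)\Big],\qquad Z=\frac{|\tau_i|}{\tau_p}.
\eeq
At $Z=1.45$ this equals $0.802$, in agreement with the numerical value of \cite{graffitti2018}. Equation \eqref{8pi} shows that no amplitude or phase shaping can add as much as $0.01$ to it. The counter-propagating source (i) is thus purer than source (iii) can be with any pump.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline\hline
crystal & $\tau_s$ & $\tau_i$ & $\eta$ & $\K_{min}$, Eq.~\eqref{old} & $\K_\opt$, all pumps & $\tau_p$ of \cite{brambilla2016} & $\tau_p$, this work\\ \hline
{\bf (i)} PPKTP & 0.67 ps & 63 ps & 0.01 & 1.020 & 1.061 -- 1.066 & 4.05 ps & 2.9 ps\\
{\bf (ii)} KDP & 0 & 0.72 ps & 0 & 1 & 1 (not attained) & $\to0$ & $\to0$\\
{\bf (iii)} BBO & $-0.237$ ps & 0.237 ps & $-1$ & 1 & 1.233 -- 1.247 & 0.147 ps & 0.163 ps\\
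\hline\hline
\end{tabular}
\caption{Least Schmidt number for the three crystals of \cite{brambilla2016}. The lower end of each interval holds for all pumps. A Gaussian pump with the duration in the last column gives a value inside the interval.}
\label{tab}
\end{table}

\section{Temporal shape of the optimal pump}
\label{sec:shape}

\noindent{\bf A Gaussian pump is never optimal.}
Let $\varphi$ now be any square-integrable profile of finite length, real or complex, and let $-1\le\eta<1$. Take a Gaussian $\alpha\propto e^{-au^2+bu}$ with ${\rm Re}\,a>0$ and complex $b$, which allows for chirp, delay and detuning. The kernel $W$ is integrable and supported in $|x|+|y|\le1$, so Eq.~\eqref{N} gives
\beq
|N(u)|\le{\rm const}\times\exp\big(-3\,{\rm Re}\,a\;u^2+{\rm const}\,|u|\big).
\eeq
Thus $N/\alpha\to0$ as $|u|\to\infty$. Stationarity would require $N/\alpha=J$, and $J>0$ because the purity is positive. Hence $R\ne0$, and for small $t>0$ the pump $\alpha+tR$, once normalized, gives a strictly higher purity. No Gaussian is even a local maximum, and the conjecture of \cite{quesada2018} fails for every crystal of finite length.

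\medskip\noindent{\bf The optimal pump of a uniform crystal.}
For $\eta\ne0$ the optimum is attained by a non-negative, even, single-peaked pulse. To see this we use the Brascamp--Lieb--Luttinger inequality \cite{bll1974}. It states that the integral of a product of non-negative functions of linear forms does not decrease when each function is replaced by its symmetric decreasing rearrangement. Equation \eqref{PJ} is such an integral in $(u,z,x,y)$, and $\varphi$ equals its own rearrangement. We can therefore take a symmetric decreasing maximizing sequence $\alpha_n$, which satisfies $\alpha_n(u)\le|2u|^{-1/2}$.

By Helly's selection theorem and $\|R_n\|\to0$, a subsequence of $N_n=J_n\alpha_n+R_n$ converges almost everywhere. It is dominated by a fixed square-integrable function, since $0\le N_n\le M\alpha_n\lesssim\eps^{-1/2}$ everywhere and $N_n\lesssim|u|^{-3/2}$ for $|u|>2$. Hence $N_n$ converges in $L^2$, and so does $\alpha_n$. The limit is a maximizer.

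Steps 1--3 of Sec.~\ref{sec:law} apply to this maximizer. By Eqs.~\eqref{ach} and \eqref{final}, as $\eta\to0$ the functions $\sqrt\delta\,g(\delta u)$, once normalized, form a minimizing sequence for $2\sigma^2T+SG$. By Eq.~\eqref{g} they have bounded second moment, so they are relatively compact in $L^2$. Uniqueness of the ground state and $\|g-\alpha\|\to0$ then show that the rescaled optimal pump converges, up to a translation, to the solution $f_*$ of Eq.~\eqref{choq}.

The gap between Gaussian and optimal pumps persists at leading order. For a real Gaussian with $1-J\lesssim\delta$, Eq.~\eqref{first} forces a width of order $\delta$. Equations \eqref{second} and \eqref{fourth} then hold by inspection, so that $1-J=2\sigma^2\eps^2T+SG+O(\delta^2)$. The best Gaussian thus obeys Eq.~\eqref{law} with $\mu$ replaced by the strictly larger $1/\pi$. By Eq.~\eqref{mubounds} the two values of $C_\varphi$ differ by less than $0.6\%$, which is consistent with the nearly Gaussian optima found numerically in \cite{quesada2018}.

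\medskip\noindent{\bf Crystals for which Gaussian pumps are far from optimal.}
The following example is suggested by the weak entanglement of two grid states mixed at a beam splitter \cite{walshe2020}. Take $\eta=-1$ and a crystal made of $n\ge2$ equal, equally spaced nonlinear sections, each filling a fraction $1/n$ of the spacing. The purity is invariant under a common dilation of $\alpha$ and $\varphi$. We may thus set $\varphi=1$ on the intervals $[j,j+1/n]$, $j=0,\dots,n-1$, and $\varphi=0$ elsewhere. Then
\beq
W(x,y)=\sum_{j,l\in\mathbb Z}(n-|j|-|l|)_+\Big(\frac1n-|x-j|-|y-l|\Big)_+\le1,
\eeq
and the terms do not overlap. The pulse train $\alpha=\varphi$ gives
\beq
\Pu=2\iint W^2=\frac{2}{3n^4}\sum_{j,l}(n-|j|-|l|)_+^2=\frac{2(n^2+2)}{9n^2}>\frac29 .
\eeq
For a Gaussian pump, a phase cannot help because $\varphi\ge0$. Equation \eqref{WQ} gives $\Pu\le2Y^2/(\sqrt{2\pi}\,\tau)$, where $Y$ is the integral of $e^{-x^2/2\tau^2}$ over the intervals $|x-j|\le1/n$ with $|j|<n$. Up to absolute constants, $Y$ is bounded by each of $\tau$, $(1+\tau)/n$ and $1$. Using the first two bounds for $\tau\le1$ and the last two for $\tau\ge1$, we get $Y^2\le{\rm const}\times\tau/n$. Every Gaussian pump therefore has $\Pu\le{\rm const}/n$, and the advantage of pump shaping grows without bound with $n$.

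\section{Conclusions}

We have determined how far the pump waveform can reduce the entanglement of twin photons from a given crystal. When the two walk-off times are well separated, as in the counter-propagating geometry, abrupt crystal faces leave an impurity of order $|\eta|^{2/3}$. Its coefficient and the optimal pulse are fixed by the Choquard ground state. Under symmetric group-velocity matching, the purity of a uniform crystal cannot exceed $8/\pi^2$. A Gaussian pump is never exactly optimal. It comes within $0.01$ of the best purity in the two uniform examples with $\eta\neq0$, but it can be arbitrarily far from optimal, in ratio, for structured crystals.

At finite $\eta$ we have enclosed the optimum between explicit bounds and have not found it in closed form. All the results refer to the low-gain, unfiltered model with a linear phase mismatch. Group-velocity dispersion, which matters most for the short pulses of the co-propagating configurations, is not included.

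\end{document}
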